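# A local free energy and entropy production for nonlinear irreversible reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when an open reactor with nonlinear, irreversible kinetics obeys a second law in local form, and show that stability is enough. For any bounded set of solutions attracted uniformly by a linearly stable homogeneous state, we construct a free energy density, a flux and an entropy production. They are polynomials in the concentrations and finitely many of their gradients, and they satisfy an exact balance with non-negative production at every point. They do not depend on the size of the reactor, and they give every decay rate below the spectral gap. Conversely, such a balance implies uniform attraction. We also obtain local free energies in the basins of stable patterns. For periodic reactors with several hyperbolic stationary states, we prove that a strictly decreasing local free energy exists exactly when the dynamics has no recurrence and no cycles.

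## I. Introduction

Irreversible thermodynamics describes a reactor through densities. The free energy in a volume element changes because it flows across the boundary and because it is dissipated inside, and the dissipation is non-negative [1]. Reaction-diffusion (RD) systems are known to have this structure when the network is detailed or complex balanced [2], and in recent extensions to driven non-ideal mixtures [3]. Some active mixtures with linear reactions have a free energy with long-range interactions [4]. The usual models of chemical self-organization, which have irreversible nonlinear steps, belong to none of these classes.

Ledesma-Durán and Santamaría-Holek [5] proposed to derive the free energy of such systems from their stability. They expand the linearized equation on an interval in Fourier modes, diagonalize each mode, and add the squared amplitudes. The resulting Lyapunov function defines chemical potentials and a non-negative total entropy production. It requires a basis of eigenvectors and is only approximate for nonlinear kinetics. Since its weights change from mode to mode, it is in general not the integral of a local density. Dissipative structures are left open there.

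Stability theory supplies part of what is missing. Converse Lyapunov theorems hold for nonlinear evolution equations [6–8], also with several attractors [9,10], but their functionals are defined through the future of the whole solution. Local densities are known for a scalar equation in one dimension [11], and polynomial Lyapunov functions for exponentially stable ordinary differential equations [12]. For partial differential equations, one can search for polynomial densities whose dissipation becomes pointwise positive after adding a divergence [13]. This is a sufficient test, and pointwise tests of this kind can miss true integral inequalities [14]. To our knowledge, no converse theorem with a local density was available for general RD systems.

In this work we prove such theorems for the full nonlinear equations, with any number of species and in any dimension. Section II replaces the future of a solution by finitely many of its present time derivatives, which gives a free energy in the basin of any linearly stable state. Section III contains the main result, the pointwise second law and its converse. Section IV treats competing patterns, and Sec. V gives the thermodynamic interpretation.

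We borrow several ideas: integration along trajectories [6], Lyapunov functions with higher time derivatives [15], analytic norms [16], Lewowicz's indefinite forms near saddles [17], and Lasserre's use of small high-degree terms to turn a non-negative polynomial into a sum of squares [18]. The new steps are the two localization estimates, Eqs. (9) and (14).

## II. Linearly stable stationary states

Consider $N$ concentrations obeying

$$\partial_t n=D\nabla^2 n+F(n),\tag{1}$$

where $F$ is polynomial, as in any mass-action mechanism. The constant matrix $D$ has eigenvalues with positive real part. After a linear change of variables we may assume $v\cdot Dv\ge d_0|v|^2$ with $d_0>0$. The reactor is $\mathbb R^d$, a periodic box, or a smooth bounded vessel with zero flux. We write $\|\cdot\|$ for the $L^2$ norm and $|\nabla^l\xi|$ for the Euclidean norm of the tensor of $l$-th derivatives.

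A *bounded family* is a set of solutions, defined for $t\ge0$, with a common bound on $|n|$. It *converges uniformly* to $n^*$ if the supremum of $|n-n^*|$ over space and over the family tends to zero. We fix an arbitrarily short time $\tau>0$, during which diffusion smooths the data. All results refer to $t\ge\tau$.

A *differential polynomial* is a polynomial in $n$ and finitely many of its spatial derivatives. By Eq. (1), its time derivative is again a differential polynomial.

In $\mathbb R^d$, and hence in periodic boxes, the solutions of a bounded family have bounded holomorphic extensions to all complex $(x,t)$ within a fixed distance of $\mathbb R^d\times[\tau,\infty)$ [19]. This is proved by contraction, so the distance and the bound are common to the family. In a vessel we need the extension only in $t$. It follows from Picard iteration in complex time, since the diffusion semigroup is holomorphic in the supremum norm [20]. Cauchy's estimates then give, for each matrix $B$ polynomial in $n$,

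$$|\partial_t^iB|\le b\,i!\,\rho^{-i},\qquad |\nabla^iB|\le b\,i!\,\rho^{-i},\tag{2}$$

with $b,\rho>0$ common to the family. The second bound is used only in $\mathbb R^d$. We take $\rho$ smaller than the width of the extension.

### A. Prediction from finitely many derivatives

Let $U$ be the set of complex points at distance less than $\eta$ from $[0,T]$. Let $\Psi$ map the unit disk conformally onto $U$, with $\Psi(0)=0$ and $\Psi'(0)>0$. For $f$ bounded and holomorphic in $U$, the Taylor series of $f\circ\Psi$ converges geometrically on the compact set $\Psi^{-1}([0,T])$. Its coefficients are real combinations of derivatives of $f$ at $0$.

Truncating this series, we find for each $\delta>0$ continuous real functions $c_0=1,c_1,\dots,c_k$, independent of $f$, such that

$$\Big|f(s)-\sum_{j=0}^kc_j(s)f^{(j)}(0)\Big|\le\delta\sup_U|f|,\qquad 0\le s\le T.\tag{3}$$

We also need a version that uses only finitely many bounds. Given $h,T,\delta>0$, there are functions $c_j$ and an integer $m>k$ with the following property. If $f\in C^m([0,T];L^2)$ and $\|f^{(j)}(s)\|\le Mj!\,h^{-j}$ for all $j\le m$ and $s\in[0,T]$, then

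$$\Big\|f^{(i)}(s)-\sum_{j=0}^kc_j(s)f^{(i+j)}(0)\Big\|\le\delta M,\qquad i=0,1.\tag{4}$$

To see this, take scalar products with unit vectors, so that $f$ is scalar, and set $M=1$. If the bounds hold for all $j$, then $f$ extends to $U$ with $\eta=h/2$, and $|f|\le2$, $|f'|\le4/h$ there. Choose the $c_j$ from Eq. (3) so that both errors are at most $\delta/2$ for all such $f$. If Eq. (4) failed for every $m$, the Arzelà–Ascoli theorem would give a limit function obeying all the bounds and having an error of at least $\delta$. This is a contradiction.

### B. Lyapunov function

Let $\xi$ be a smooth, square-integrable solution of

$$\partial_t\xi=D\nabla^2\xi+B(x,t)\xi,\tag{5}$$

with the boundary conditions of the reactor and with $B$ obeying the first bound in Eq. (2). Write $\xi_j=\partial_t^j\xi$ and define

$$e_j=\frac{h^j}{j!}\|\xi_j\|,\qquad z_j=\frac{h^j}{j!}\|\nabla\xi_j\|,\qquad E_m=\sum_{j=0}^me_j^2,$$

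where $h=\min\{\rho/2,\ d_0/((4b+1)|D|)\}$. In particular $4bh\le1$.

We have $\xi_{j+1}=D\nabla^2\xi_j+\partial_t^j(B\xi)$. Leibniz's rule gives

$$\beta_j:=\frac{h^j}{j!}\|\partial_t^j(B\xi)\|\le b\sum_{i=0}^j2^{-i}e_{j-i},$$

so $\sum_{j\le m}\beta_j^2\le4b^2E_m$ by Young's convolution inequality. Multiplying the equation for $\xi_{j+1}$ by $\xi_j$ and integrating by parts, we obtain

$$\dot E_m\le-2d_0\sum_{j=0}^mz_j^2+4bE_m.\tag{6}$$

Multiplying the equation for $\xi_j$ by $\xi_j$ gives instead $e_j^2\le(h/j)(|D|z_jz_{j-1}+e_j\beta_{j-1})$ for $j\ge1$. Summation yields $E_m-e_0^2\le h|D|\sum_{j\le m}z_j^2+2bhE_m$. Inserting this in Eq. (6), we find

$$\dot E_m\le-E_m+C_0\|\xi\|^2,\qquad C_0=\frac{2d_0}{h|D|}.\tag{7}$$

It is essential that $C_0$ does not depend on $m$.

Equation (6) also gives $E_m(t+s)\le e^{4bs}E_m(t)$. Therefore Eq. (4) applies to $f(s)=\xi(t+s)$ with $M^2=e^{4bT}E_m(t)$. For a bounded, piecewise continuous weight $\omega$ on $[0,T]$ and for $\epsilon>0$, we propose the density

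$$Q[\xi]=\int_0^T\omega(s)\Big|\sum_{j=0}^kc_j(s)\xi_j\Big|^2ds+\frac{\epsilon}{C_0}\sum_{j=0}^m\frac{h^{2j}}{j!^2}|\xi_j|^2.\tag{8}$$

This is a quadratic form with constant coefficients in $\xi_0,\dots,\xi_m$, and it is positive definite if $\omega\ge0$.

By Eq. (4) with $\delta\le1$, the time derivatives of $\|\sum_j c_j(s)\xi_j(t)\|^2$ and of $\|\xi(t+s)\|^2$ differ by at most $2\delta(2+h^{-1})e^{4bT}E_m(t)$. Choose $\delta$ so that this error, integrated against $|\omega|$, is at most $\epsilon E_m/C_0$. Equation (7) then absorbs it, and

$$\frac{d}{dt}\int Q[\xi]\,dx\le\frac{d}{dt}\int_0^T\omega(s)\|\xi(t+s)\|^2ds+\epsilon\|\xi(t)\|^2.\tag{9}$$

The coefficients of $Q$ depend only on $D,b,\rho,T,\omega$ and $\epsilon$.

### C. Free energy in a basin of attraction

Let $n^*(x)$ be a stationary state. Suppose that the spectrum of $\mathcal A=D\nabla^2+F'(n^*)$ lies in $\operatorname{Re}\lambda\le-\gamma_0<0$, and that a bounded family converges uniformly to $n^*$. Put $u=n-n^*$ and fix $0<\gamma<\gamma_0$. The function $\xi=e^{\gamma t}u$ solves Eq. (5) exactly, with

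$$B=\gamma I+\int_0^1F'(n^*+\theta u)\,d\theta.\tag{10}$$

The function $\xi=e^{\gamma t}\partial_tn$ solves it with $B=\gamma I+F'(n)$. In both cases $B$ tends uniformly to $B_\infty=\gamma I+F'(n^*)$.

Since $\mathcal A$ generates an analytic semigroup, $\|e^{s(\mathcal A+\gamma)}\|\le M_0e^{-\beta s}$ for some $\beta>0$. Gronwall's inequality gives, for every solution of Eq. (5),

$$\|\xi(t+T)\|\le M_0\exp\Big(-\beta T+M_0\int_t^{t+T}\|B-B_\infty\|_\infty\,ds\Big)\|\xi(t)\|.$$

The integral is $o(T)$, uniformly in $t$ and in the family. We can therefore fix $T$ so that $\|\xi(t+T)\|\le\frac12\|\xi(t)\|$ always. With $\omega=1$ and $\epsilon=1/4$, Eq. (9) becomes

$$\frac{d}{dt}\int Q[\xi]\,dx\le-\tfrac12\|\xi\|^2.\tag{11}$$

Finally, $Q[e^{\gamma t}u]=e^{2\gamma t}Q_\gamma[u]$, where $Q_\gamma$ is obtained from $Q$ by replacing $\partial_t$ with $\partial_t+\gamma$. This form is again positive definite. We have proved the following.

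**Result 1.** *Let a bounded family in a vessel or periodic box converge uniformly to a stationary state $n^*$ whose spectrum lies in $\operatorname{Re}\lambda\le-\gamma_0<0$. For each $0<\gamma<\gamma_0$ there is a constant positive definite matrix $(Q_{jl})$ such that*

$$G=\int\sum_{j,l}Q_{jl}\,\partial_t^ju\cdot\partial_t^lu\,dx,\qquad \mathcal P=\int\sum_{j,l}Q_{jl}\,\partial_t^{j+1}n\cdot\partial_t^{l+1}n\,dx$$

*satisfy $\dot G\le-2\gamma G$ and $\dot{\mathcal P}\le-2\gamma\mathcal P$ along the nonlinear dynamics.*

Every set of initial data in the basin of $n^*$ that is compact in the supremum norm generates such a family. The state $n^*$ may be, for example, a stable Turing pattern in a vessel.

## III. Local entropy balance

Result 1 concerns the reactor as a whole. We now obtain a balance at each point of $\mathbb R^d$.

Given a bounded family, let $K$ be the closure, under locally uniform convergence, of all translates of its profiles $n(\cdot,t)$ with $t\ge\tau$. By Montel's theorem, $K$ is compact and convergence in $K$ implies convergence of all derivatives. Solutions starting in $K$ remain in $K$, depend continuously on their data, and inherit the holomorphic bounds.

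We write $f\preceq f'$ if there is a flux $\mathbf j$ such that

$$f+\nabla\cdot\mathbf j\le f'$$

at every point, for every $n\in K$ and every smooth $\xi$. Here $\mathbf j$ must be a quadratic form in finitely many derivatives of $\xi$, with differential polynomials in $n$ as coefficients. Such relations can be added and multiplied by positive constants.

### A. A dissipative gradient density

Fix $0<r\le\min\{1,\rho/2\}$ with $d_0r^{-2}\ge2b+1$, and define

$$s_l=\frac{r^l}{l!}|\nabla^l\xi|,\qquad S_m[\xi]=\sum_{l=0}^ms_l^2.\tag{12}$$

Equation (5) gives

$$\partial_t|\nabla^l\xi|^2\preceq-2d_0|\nabla^{l+1}\xi|^2+2|\nabla^l\xi|\,|\nabla^l(B\xi)|,$$

with a flux of order $l+1$. As before, $(r^l/l!)|\nabla^l(B\xi)|\le b\sum_{i\le l}2^{-i}s_{l-i}$. Summing over $l\le m$,

$$\partial_tS_m\preceq-2d_0r^{-2}\big(S_{m+1}-|\xi|^2\big)+4bS_m\le-2S_{m+1}+C_1|\xi|^2,\tag{13}$$

where $C_1=2d_0r^{-2}$ is independent of $m$.

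### B. From integral to pointwise inequalities

Let $X=(\partial^\alpha\xi)_{|\alpha|\le p}$ and $q=X\cdot aX$, where $a$ is a matrix of differential polynomials in $n$. Suppose that $\int q\,dx\ge0$ for all $n\in K$ and all smooth, compactly supported $\xi$. We will show that, for every $\epsilon>0$ and all sufficiently large $m$,

$$0\preceq q+\epsilon S_m.\tag{14}$$

The idea is to apply the hypothesis to a field predicted from the derivatives of $\xi$ at a single point.

Fix a length $L\ge1$, and set $\delta=L^{-2}$ and $\eta=r/(4L)$. In this subsection, constants $C$ do not depend on $L$ or $m$.

*The predictor.* Equation (3) with $T=1$ provides a real polynomial $\phi$, with $\phi(0)=1$, such that

$$|\phi^{(l)}(\partial_z)f(0)-f(1)|\le\delta\sup_U|f|,\qquad0\le l\le p+1.\tag{15}$$

Indeed, $\phi^{(l)}(\partial_z)f(0)=\phi(\partial_z)(z^lf)(0)$ and $|z|\le2$ on $U$, so it suffices to use Eq. (3) with tolerance $2^{-p-1}\delta$.

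For $|y|\le L$, put $Y=y\cdot\nabla_x$ and $\hat f(x,y)=\phi(Y)f(x)$. Since $\eta L<\rho$, we can apply Eq. (15) to $a(x+zy)$ and to $\nabla a(x+zy)$. This gives

$$|\hat a(x,y)-a(x+y)|\le C\delta,\qquad|(\phi'-\phi)(Y)\nabla a|\le C\delta.\tag{16}$$

Applying it to $e^{i\theta z}$ gives $|\phi^{(l)}(i\theta)-e^{i\theta}|\le\delta e^{\eta|\theta|}$ for real $\theta$.

*Bounds modulo a divergence.* Let $\psi$ be a real polynomial with $|\psi(i\theta)|\le\lambda e^{\eta|\theta|}$ for real $\theta$. The Cauchy–Schwarz inequality gives

$$e^{2\eta|\theta|}\le\frac43\sum_{l\ge0}\frac{(2\eta\theta)^{2l}}{l!^2}.$$

Hence, for large $m'$, the even polynomial

$$2\lambda^2\sum_{l\le m'}\frac{(2\eta\theta)^{2l}}{l!^2}-|\psi(i\theta)|^2$$

is non-negative. For large $|\theta|$ a fixed term of degree above $2\deg\psi$ dominates, and on the remaining bounded interval the series converges uniformly. By spectral factorization, this polynomial equals $|\pi(i\theta)|^2$ for a real polynomial $\pi$.

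Repeated integration by parts shows that $|\psi(Y)f|^2-f\cdot\psi(-Y)\psi(Y)f$ is the divergence of a quadratic flux, polynomial in $y$. The same holds for $\pi$ and for each $Y^l$. Consequently

$$|\psi(Y)f|^2\preceq2\lambda^2\sum_{l\le m'}\frac{(2\eta)^{2l}}{l!^2}|Y^lf|^2.$$

Take $f=\partial^\alpha\xi$ with $|\alpha|\le p+1$. Since $2\eta|y|\le r/2$, the $l$-th term of the sum is at most

$$4^{-l}r^{-2|\alpha|}\Big(\frac{(l+|\alpha|)!}{l!}\Big)^2s_{l+|\alpha|}^2\le Cs_{l+|\alpha|}^2.$$

We use this for $\psi=\phi^{(l)}$ with $\lambda=2$, and for $\psi=\phi^{(l)}-\phi$ with $\lambda=2\delta$. For $m$ large and $l,|\alpha|\le p+1$, we obtain

$$|\phi^{(l)}(Y)\partial^\alpha\xi|^2\preceq CS_m,\qquad|(\phi^{(l)}-\phi)(Y)\partial^\alpha\xi|^2\preceq C\delta^2S_m.\tag{17}$$

For fixed $L$, all fluxes in this subsection lie in a finite-dimensional space and depend continuously on the parameters. We may therefore integrate the relations over those parameters.

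*Use of the hypothesis.* Let $\chi(y)=L^{-d/2}\chi_1(y/L)$, where $\chi_1$ is smooth, supported in the unit ball, and has $\int\chi_1^2=1$. Then $\|\partial^\alpha\chi\|\le C/L$ for $1\le|\alpha|\le p$. For fixed $x$, apply the hypothesis to the profile $n(x+\cdot)$ and to the test function $\chi(y)\hat\xi(x,y)$:

$$0\le\int Z\cdot a(x+y)Z\,dy,\qquad Z=\big(\partial_y^\alpha(\chi\hat\xi)\big)_{|\alpha|\le p}.$$

Note that $\partial_y^\alpha\hat\xi=\phi^{(|\alpha|)}(Y)\partial^\alpha\xi$. Thus $Z=\chi\hat X+W$, where each term of $W$ contains either a derivative of $\chi$ or a difference $\phi^{(l)}-\phi$. Equation (17) gives

$$\int|W|^2dy\preceq CL^{-2}S_m,\qquad\int\chi^2|\hat X|^2dy\preceq CS_m.$$

Put $H(x,y)=\hat X\cdot\hat a\hat X$. By Eq. (16),

$$|Z\cdot a(x+y)Z-\chi^2H|\le C\big(L^{-1}\chi^2|\hat X|^2+L|W|^2\big).$$

It follows that

$$0\preceq\int\chi^2H\,dy+CL^{-1}S_m.\tag{18}$$

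*Return to the base point.* Since $H(x,0)=q$, we have the identity

$$H(x,y)-q=\nabla_x\cdot\int_0^1y\,H(x,\theta y)\,d\theta+\int_0^1y\cdot\big[(\nabla_y-\nabla_x)H\big](x,\theta y)\,d\theta.$$

The first term is the divergence of an admissible flux. For the second we use $(\nabla_y-\nabla_x)\hat f=(\phi'-\phi)(Y)\nabla f$, together with Eqs. (16) and (17):

$$|(\nabla_y-\nabla_x)H|\le C\delta|\hat X|^2+C\delta^{-1}|(\phi'-\phi)(Y)\nabla X|^2\preceq C\delta S_m.$$

Therefore $H\preceq q+CL\delta S_m=q+CL^{-1}S_m$. Inserting this in Eq. (18) gives $0\preceq q+CL^{-1}S_m$. A large $L$ proves Eq. (14). Once it holds, $m$ may be increased without changing the flux.

### C. Entropy production and Lyapunov function

Let $n_0$ be a homogeneous fixed point, with $J=F'(n_0)$ and spectral gap

$$\gamma_0=-\sup_{\kappa\ge0}\max\operatorname{Re}\operatorname{spec}(J-\kappa^2D).$$

Suppose that $\gamma_0>0$ and that a bounded family converges uniformly to $n_0$. The solutions starting in $K$ then converge uniformly as well. Fix $0<\gamma<\gamma_0$ and take $B$ from Eq. (10).

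Equation (11) holds in $L^2(\mathbb R^d)$ for every $n\in K$ and every smooth, compactly supported initial value of $\xi$. Eliminating time derivatives with Eqs. (1) and (5), we see that

$$q=-\partial_tQ[\xi]-\tfrac12|\xi|^2$$

satisfies the hypothesis of Sec. III B. Use Eq. (14) with $\epsilon=1/(2C_1)$, and take $m$ at least as large as the order of its flux. Adding $\epsilon$ times Eq. (13), we obtain

$$\partial_t(Q+\epsilon S_m)\preceq-\tfrac12|\xi|^2+\epsilon S_m-2\epsilon S_{m+1}+\epsilon C_1|\xi|^2\le-\epsilon S_{m+1}.$$

The total flux is quadratic in derivatives of order at most $m+1$, so it is bounded by a multiple of $S_{m+1}$. Now substitute $\xi=e^{\gamma t}u$, with $u=n-n_0$, and divide by $\epsilon e^{2\gamma t}$. The density

$$g=\epsilon^{-1}Q_\gamma[u]+S_m[u]\tag{19}$$

and the resulting flux $\mathbf j$ define $\sigma=-\partial_tg-\nabla\cdot\mathbf j$, with $\sigma\ge2\gamma g+S_{m+1}[u]$. In particular,

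$$\partial_tg+\nabla\cdot\mathbf j=-\sigma,\qquad g\ge|n-n_0|^2,\qquad\sigma\ge2\gamma g,\qquad|\mathbf j|\le C\sigma.\tag{20}$$

For the converse, suppose that differential polynomials satisfy Eq. (20) on a bounded family for some $\gamma>0$. We use a weighted estimate, as in the theory of extended dissipative systems [21]. Let $\varphi=\exp(-\alpha\sqrt{1+|x-x_0|^2})$ with $0<\alpha\le1/(2C)$. Then

$$\frac d{dt}\int\varphi g\,dx=\int(\nabla\varphi\cdot\mathbf j-\varphi\sigma)\,dx\le-\gamma\int\varphi g\,dx.$$

Thus $\int\varphi|u|^2dx$ decays exponentially, uniformly in $x_0$ and in the family. Since $\nabla u$ is uniformly bounded, the family converges uniformly.

Suppose in addition that the family contains all solutions starting close enough to $n_0$. At $n=n_0$ we have $\sigma=0$, and hence $g=0$. For initial data $n_0+\nu v\cos\kappa x_1$, the spatial mean of $g$ at time $\tau$ is non-negative, smooth in $\nu$, and zero at $\nu=0$. It is therefore $O(\nu^2)$. By Eq. (20), the mean of $|u|^2$ is at most a constant times $\nu^2e^{-2\gamma t}$. Dividing by $\nu^2$ and letting $\nu\to0$ shows that $e^{t(J-\kappa^2D)}v$ decays at least at rate $\gamma$. Hence $\gamma\le\gamma_0$. This completes the proof of our main result.

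**Result 2.** *Let $\gamma_0>0$, and let a bounded family of solutions of Eq. (1) in $\mathbb R^d$ converge uniformly to $n_0$. For every $0<\gamma<\gamma_0$ there are differential polynomials $g,\mathbf j,\sigma$ that satisfy Eq. (20) at every point, for all solutions of the family and all $t\ge\tau$.*

*Conversely, Eq. (20) with some $\gamma>0$ forces a bounded family to converge uniformly to $n_0$. If the family contains all small perturbations of $n_0$, it also forces $\gamma_0\ge\gamma$.*

The family may contain periodic solutions of all periods at once, so a single density serves for all box sizes. The density (19) is invariant under translations, rotations and reflections. By even reflection, it also serves for rectangular boxes with zero flux, including the interval of Ref. [5].

## IV. Systems with several stationary states

We now take a bounded family in a periodic box and let $\Phi_t$ be the dynamics on the corresponding compact set $K$. A *local density* will mean a smooth function of $n$ and finitely many of its spatial derivatives, with no explicit dependence on $x$.

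### A. Transitions between invariant sets

Let $M_1,\dots,M_p\subset K$ be disjoint compact sets, invariant under the dynamics and under translations. Suppose they form a Morse decomposition. This means that every trajectory in $K$ defined for all real times either lies in one of them, or tends to $M_j$ in the past and to $M_i$ in the future with $i<j$.

Conley's theorem, in its form for semigroups [9,10], gives a continuous non-increasing function $V_0$ on $K$. It is constant on each $M_i$, and non-constant along the forward trajectory of any other point. Then

$$V=\int_0^\infty e^{-s}\,V_0\circ\Phi_s\,ds$$

is continuous and constant on each $M_i$. Its derivative $\dot V=V-V_0$ is continuous and strictly negative outside these sets.

Any continuous function $V_1$ on $K$ with continuous $\dot V_1$ can be approximated uniformly, together with $\dot V_1$, by a differential polynomial evaluated at $x=0$. We prove this in three steps.

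1. Replace $V_1$ by its average over a short time $\theta<\rho$. This changes $V_1$ and $\dot V_1$ by arbitrarily little.
2. Profiles in $K$ are analytic, so differential polynomials at $x=0$ separate them. The Stone–Weierstrass theorem gives one, $P_0$, within $\epsilon\theta$ of $V_1$. The two time averages then differ by at most $\epsilon\theta$, and their derivatives by at most $2\epsilon$.
3. The time average of $P_0$ equals $\sum_j\theta^j\partial_t^jP_0/(j+1)!$. This series and its time derivative converge uniformly on $K$, so we may truncate it.

Now let $\bar n\in K$ lie outside the sets $M_i$. Choose $s\ge0$ so that $c=V(\Phi_s\bar n)$ differs from all the values $V(M_i)$, and put $V_1=V\circ\Phi_s$. For small $\delta>0$, we have $\dot V_1<0$ on the compact set $|V_1-c|\le2\delta$. Choose a differential polynomial $P$ within $\delta/2$ of $V_1$ on $K$, with $\partial_tP<0$ on that set.

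Let $\zeta$ be smooth and non-decreasing, with $\zeta'>0$ exactly on $(c-\delta,c+\delta)$. Then $\partial_t\zeta(P)\le0$ on all of $K$, with strict inequality near $\bar n$.

Let $\mathcal U$ be any open, translation-invariant neighborhood of $\bigcup M_i$. Since $K\setminus\mathcal U$ is compact, a finite positive combination of the functions $\zeta(P)$ is a local density $g_0$ with

$$\partial_tg_0\le0\ \text{ on }K,\qquad\partial_tg_0\le-1\ \text{ on }K\setminus\mathcal U.\tag{21}$$

These inequalities were obtained at $x=0$, and they hold at every $x$ by translation invariance. The sets $M_i$ may contain waves, limit cycles or chaotic motion.

### B. Lyapunov function near saddles and patterns

Assume that every stationary state $n^*\in K$ is *hyperbolic up to translations*. This means that the spectral subspace of $\mathcal A=D\nabla^2+F'(n^*)$ belonging to the imaginary axis is spanned by the derivatives $\partial_in^*$. Its spectral projection $\Pi$ then satisfies $\Pi\mathcal A=0$.

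For $n\in K$ close to the translation orbit of $n^*$, choose the translate of $n^*$ that minimizes $\|n-n^*\|$. Then $w=n-n^*$ is orthogonal to $\ker\mathcal A$, so $\|w\|\le C\|\mathcal Aw\|$. The velocity is $v=\partial_tn=\mathcal Aw+O(|w|^2)$, whence

$$\|w\|\le C\|v\|,\qquad\|\Pi v\|\le C\|w\|_\infty\|v\|.\tag{22}$$

The first inequality shows that stationary orbits are isolated. By compactness there are finitely many.

Splitting into stable and unstable components, we can fix $T$, common to these orbits, such that

$$\|e^{T\mathcal A}\xi\|\le\tfrac14\big(\|\xi\|+\|e^{2T\mathcal A}\xi\|\big)\qquad\text{if }\Pi\xi=0.$$

The velocity solves Eq. (5) with $B=F'(n)$. As $n(t)$ approaches $n^*$, Gronwall's inequality and Eq. (22) give

$$v(t+s)=e^{s\mathcal A}(1-\Pi)v(t)+o(\|v(t)\|),\qquad 0\le s\le2T.$$

Hence there is a translation-invariant neighborhood $\mathcal U$ of the stationary states in which

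$$\|v(t+T)\|\le\tfrac13\big(\|v(t)\|+\|v(t+2T)\|\big).$$

Apply Eq. (9) on $[0,2T]$ with $\epsilon=1/4$, taking $\omega=1$ on the first half and $\omega=-1$ on the second. For $n(t)\in\mathcal U$,

$$\frac d{dt}\int Q[v]\,dx\le-\tfrac34\|v(t)\|^2+2\|v(t+T)\|^2-\|v(t+2T)\|^2\le-\tfrac14\|v(t)\|^2.\tag{23}$$

### C. Global free energy

Suppose that every trajectory in $K$ defined for all real times tends to a stationary orbit in both time directions. Suppose also that the non-stationary ones form no cycle between orbits, a homoclinic connection counting as a cycle. The orbits can then be ordered into a Morse decomposition.

Take $g_0$ from Eq. (21), with the neighborhood $\mathcal U$ of Eq. (23), and set $g=4Q[\partial_tn]+\Lambda g_0$. Both $\|v\|^2$ and $\frac d{dt}\int Q[v]\,dx$ are bounded on $K$. For large $\Lambda$ we therefore have, inside and outside $\mathcal U$,

$$\frac d{dt}\int g\,dx\le-\|\partial_tn\|^2.\tag{24}$$

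Conversely, suppose a local density satisfies Eq. (24). Its integral is bounded and monotone, so it is constant on the past and future limit sets of any trajectory. Each limit set is invariant, so by Eq. (24) it consists of stationary states. Being connected, it lies in a single orbit. The integral is constant on each orbit and drops strictly along each connection, which excludes cycles.

**Result 3.** *Consider a bounded family in a periodic box, and suppose that all stationary states in $K$ are hyperbolic up to translations. A local density satisfying Eq. (24) on $K$ exists if and only if every trajectory in $K$ defined for all real times tends to stationary orbits in both directions, and these connections form no cycle.*

## V. Free energy and entropy production. Physical considerations

*Chemical potentials.* Measure the free energy in thermal units, and let $G=\int g\,dx$ in a periodic box, with $g$ from Eq. (19). The chemical potentials $\mu=\delta G/\delta n$ are differential polynomials, and Eq. (20) gives

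$$\int\sigma\,dx=-\int\mu\cdot\partial_tn\,dx\ge0.$$

This is the relation proposed in Ref. [5], now exact for the nonlinear system.

*Linear regime.* Write the first term of Eq. (19) as $\sum Q_{jl}\,\partial_t^ju\cdot\partial_t^lu$, and let $A=J-\kappa^2D$. To first order in $u$, a mode of wavenumber $\kappa$ has $\mu=\mathbb L(\kappa^2)u$, where

$$\mathbb L(\kappa^2)=2\sum_{j,l}Q_{jl}(A^{\mathsf T})^jA^l+2\sum_{l=0}^m\frac{(r\kappa)^{2l}}{l!^2}\,I.$$

This matrix is symmetric, positive definite and polynomial in $\kappa^2$. It replaces the eigenvector matrices of Ref. [5] and remains regular when eigenvectors coalesce.

*Glansdorff–Prigogine criterion.* The functional $\mathcal P$ of Result 1 is a positive form in the rates of change of the concentrations. Its expression contains neither the position nor the stationary profile. It decreases on any prescribed compact part of the basin, which gives an evolution criterion in the spirit of Ref. [22] far from the stationary state.

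*Meaning of the entropy production.* As in Ref. [5], $\sigma$ measures relaxation toward the stationary state and vanishes there. It does not include the heat released in maintaining that state, which an irreversible mechanism does not determine.

## VI. Discussion and conclusions

We have shown that, for a linearly stable homogeneous state, uniform attraction is equivalent to a local second law of the form (20). Compared with Ref. [5], the free energy is exact for nonlinear kinetics, extends through the basin of attraction, and needs no diagonalization. It has a local density, and its entropy production is non-negative at each point. Results 1 and 3 give local free energies for stable patterns and for the competition between them.

The price is that the density contains gradients. The Appendix shows that this cannot be avoided even for two species. We have not estimated the number of derivatives required. It depends on the family, on $\tau$ and on $\gamma$, and in Result 3 also on the box. The densities are not unique, and the construction does not decide whether a given family converges. Our spectral hypotheses exclude the neutral modes produced by conservation laws, which would need a separate argument.

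## Appendix: An example

Consider the irreversible Brusselator with

$$F(n)=(2-5n_1+n_1^2n_2,\ \ 4n_1-n_1^2n_2),\qquad D=\operatorname{diag}(8,1).$$

Its fixed point is $n_0=(2,2)$, where

$$J=\begin{pmatrix}3&4\\-4&-4\end{pmatrix}.$$

The matrix $J-\kappa^2D$ has trace $-1-9\kappa^2$ and determinant $8\kappa^4+29\kappa^2+4$, so every mode is stable and $\gamma_0=1/2$. Result 2 applies to all sufficiently small bounded perturbations, and to any larger bounded family that converges uniformly.

The discriminant is $(7\kappa^2-15)(7\kappa^2+1)$. At $\kappa^2=15/7$ the matrix is a Jordan block, so the functional of Ref. [5] is undefined in a box having this mode.

Moreover, no smooth density $g(n)$ without derivatives, with a nondegenerate minimum at $n_0$, has a non-increasing integral for all small periodic solutions. Its Hessian $\mathbb L>0$ would satisfy

$$\mathbb L(J-\kappa^2D)+(J-\kappa^2D)^{\mathsf T}\mathbb L\le0\qquad\text{for all }\kappa.$$

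The limits $\kappa\to0$ and $\kappa\to\infty$ give $\mathbb LJ+J^{\mathsf T}\mathbb L\le0$ and $\mathbb LD+D\mathbb L\ge0$. Multiplying the latter by $D^{-1}$ on both sides gives $\mathbb LD^{-1}+D^{-1}\mathbb L\ge0$. Then $J-8D^{-1}$ could have no positive eigenvalue. Its determinant is $-8$, which is a contradiction. This is the known obstruction to a common quadratic Lyapunov function [23].
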